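# A short proof that groupoids in tangent categories have Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aintablian and Blohmann proved that a differentiable groupoid in a cartesian tangent category with scalar multiplication has an abstract Lie algebroid, whose sections are the invariant vector fields. We give a short proof from the axioms, under weaker hypotheses. It rests on one fact: brackets of related vector fields are related. An appendix uses the same fact to prove the Jacobi identity for vector fields, so no theorem about tangent categories is taken on trust.

## 1. Introduction

The main theorem of [AB25] (Theorems 7.4 and 7.5 there) is the following.

> Let $G$ be a differentiable groupoid object in a cartesian tangent category $\mathcal C$ with scalar $R$-multiplication. Let $A\to G_0$ be its source-vertical tangent bundle, restricted to the units. Then the sections of $A$ are isomorphic, as a $\mathcal C(G_0,R)$-module, to the invariant vector fields on $G_1$, and the bracket of vector fields makes $A$ an abstract Lie algebroid.

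**Previous proofs.** The proof in [AB25, §§4–7] is the only proof of the full statement that I know. Most of it goes into showing that invariant vector fields are closed under the bracket. It constructs higher vertical tangent functors on a category of groupoid bundles, restricts the tangent structure to them, and shows that each stage of the construction of the bracket is equivariant. It imports three facts about vector fields: naturality of the bracket [CCL21], the Leibniz rule [AB26], and the Jacobi identity [CC15].

Earlier, Burke [B17] proved the bijection between sections and invariant fields, and closure under the bracket. He assumes that $T$ preserves all the pullbacks he uses. He proves closure by two computations in the second tangent bundle; the one for invariance is a chain of nineteen equalities involving the second tangent map of the multiplication. He does not treat scalars, the anchor or the Leibniz rule. Group objects are treated by Cockett and Schwarz [CS25] and by Lanfranchi [L26].

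**What is new.**

1. *Closure needs no computation and no auxiliary category.* A vector field $v$ is invariant exactly when it is related to $0$ by the source map and $v\times0$ is related to $v$ by the multiplication. Both conditions pass to brackets. This replaces the machinery of [AB25, §§4–6] and both computations of [B17].
2. *The hypotheses are weaker.* We need only that $A$ exists and that $T$ preserves two pullbacks. We assume nothing about $T^2$ of the nerve, and we never use inverses in $G$.
3. *The Jacobi identity has a short proof by the same method.* It was announced by Rosický [R84], and its proof is the subject of [CC15]. A reader who accepts that vector fields form a Lie algebra, as [AB25] does, can skip the appendix.

**What is borrowed.** Expressing invariance or multiplicativity through related vector fields is classical for manifolds [M05, §3.5], [MX98]. Lemma 1 is [CCL21, Proposition 2.9]. Lemma 2 is from [AB26], and our proof uses the ingredients listed for it in [AB25]. Both lemmas are proved here in full. Part (b) of the proof of the theorem is the classical argument, as in [B17, AB25]. The lifts in the appendix and their commutation rules are classical for manifolds [YI73]. For manifolds, Mackenzie [M13] also derived the Jacobi identity from formula (2) below.

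## 2. Definitions and statement

We use generalized elements. Thus $x\in X$ means a morphism $x\colon Z\to X$ with arbitrary domain, and $\varphi(x)=\varphi\circ x$. A formula in $x$ defines a morphism by taking $x=\mathrm{id}_X$.

### Tangent categories

A *tangent category* [R84, CC14, AB25] has an endofunctor $T$ and natural maps
$$\pi\colon TX\to X,\quad 0\colon X\to TX,\quad +\colon TX\times_XTX\to TX,\quad \lambda\colon TX\to T^2X,\quad \tau\colon T^2X\to T^2X .$$
Write $T_xX=\{u\in TX:\pi(u)=x\}$ and $0_x=0(x)$. A subscript $T$, as in $\tau_T$, denotes the component at $TX$. The axioms are as follows.

**(T1)** The fibre powers of $\pi$ exist and are preserved by $T$. The maps $+$ and $0$ make $TX$ an abelian group over $X$.

So each $T_xX$ is an abelian group, and each $T\varphi$ is additive on these groups. On $T^2X$, the sign $+$ always means addition in a group $T_uTX$. Applying $T$ to (T1) gives a second abelian group law $\oplus=T(+)$ on the fibres of $T\pi$, with neutral elements $T0(u)$.

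**(T2)** We have $\tau\circ\tau=\mathrm{id}$, $\ \pi_T\circ\tau=T\pi$, and $\tau(\xi\oplus\zeta)=\tau\xi+\tau\zeta$. Hence $\tau(T0(u))=0_u$.

**(T3)** We have $\tau\circ\lambda=\lambda$, and $\lambda$ is a group isomorphism from $T_xX$ onto the kernel of $T\pi\colon T_{0_x}TX\to T_xX$.

**(T4)** The following identities hold. They are used only in the appendix.
$$\tau_T\circ T\tau\circ\tau_T=T\tau\circ\tau_T\circ T\tau,\qquad T\tau\circ\tau_T\circ T\lambda=\lambda_T\circ\tau,\qquad T\lambda\circ\lambda=\lambda_T\circ\lambda .$$

When $T$ preserves a product or pullback, we write its tangent vectors as pairs. By naturality, base points, zeros and sums of pairs are computed componentwise. The same holds for the scalar multiples introduced below.

### The bracket

For $u,z\in T_xX$ put
$$\ell(u,z)=0_u\oplus\lambda z=\tau\big(T0(u)+\lambda z\big).\tag{1}$$
This is the natural map called $\lambda_2$ in [AB25].

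*The map $\ell(u,-)$ is a group isomorphism from $T_xX$ onto the kernel of $T\pi\colon T_uTX\to T_xX$.* Indeed, by (T3), the map $z\mapsto T0(u)+\lambda z$ is a bijection onto the coset $\{\xi\in T_{0_x}TX:T\pi(\xi)=u\}$, and $\tau$ carries this coset bijectively onto the kernel in question. Additivity holds because $\ell(u,z)=T(+)(0_u,\lambda z)$, and $\lambda$ and $T(+)$ are additive.

A *vector field* is a section of $\pi$. For vector fields $v,w$ on $X$, both $Tw\circ v$ and $\tau\circ Tv\circ w$ lie in $T_wTX$, and $T\pi$ sends both to $v$. So there is a unique vector field $[v,w]$ with
$$Tw\circ v=\tau\circ Tv\circ w+\ell\big(w,[v,w]\big).\tag{2}$$
This is Rosický's bracket. It is a *Lie bracket*, which means, as usual in tangent categories, that it is biadditive and antisymmetric and satisfies the Jacobi identity. See [CC14, CC15] or the appendix.

### Scalars and algebroids

Let $\mathcal C$ be *cartesian*: it has finite products and $T$ preserves them. Let $R$ be a commutative ring object with a trivialization $(\pi,\eta)\colon TR\cong R\times R$. A *scalar $R$-multiplication* is a natural fibrewise module structure $\kappa\colon R\times TX\to TX$, written $\kappa(r,u)=ru$, such that for all $r\in R$, $\theta\in TR$, $u\in TX$ and $\xi\in T^2X$:

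- **(S1)** $\lambda(ru)=r\,\lambda u$;
- **(S2)** $T\kappa(\theta,0_u)=\ell\big(\pi(\theta)u,\ \eta(\theta)u\big)$;
- **(S3)** $T\kappa(0_r,\xi)=\tau(r\,\tau\xi)$.

These are the three defining diagrams in [AB25, §2.5]. Naturality of $\kappa$ says that every $T\varphi$ is $R$-linear on fibres. A vector field $v$ acts on a function $f\colon X\to R$ by $v\cdot f=\eta\circ Tf\circ v$.

A *bundle of $R$-modules* is a morphism $A\to X$ with a $\mathcal C(Z,R)$-module structure on the fibre $A_x$ over each $x\colon Z\to X$, compatible with precomposition. By the Yoneda lemma, this is the same as a module object over $X$ when the fibre powers of $A$ exist. Their existence is presupposed in [AB25, Terminology 1.2 and §2.1].

An *abstract Lie algebroid* is a bundle of $R$-modules $A\to X$ with a fibrewise linear map $\rho\colon A\to TX$ over $X$ and a Lie bracket on its group of sections $\Gamma(A)$, such that
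$$\rho[a,b]=[\rho a,\rho b],\qquad [a,fb]=f[a,b]+(\rho a\cdot f)\,b$$
for all $a,b\in\Gamma(A)$ and $f\colon X\to R$. Here $\rho a=\rho\circ a$.

### The theorem

Let $G$ be an internal category in $\mathcal C$, for instance a groupoid. It has source and target $s,t\colon G_1\to G_0$, unit $e\colon G_0\to G_1$, and product $m(g,h)=gh$, defined when $s(g)=t(h)$. We make two assumptions.

- **(D1)** $T$ preserves the pullbacks $G_2=G_1\times_{G_0}G_1$ and $G_3=G_1\times_{G_0}G_2$.
- **(D2)** The limit $A=\{(x,u)\in G_0\times TG_1:\ \pi(u)=e(x),\ Ts(u)=0_x\}$ exists.

By (D1), applying $T$ to the axioms of $G$ gives an internal category $TG$, with product $u*u'=Tm(u,u')$. By naturality, $\pi\colon TG\to G$ and $0\colon G\to TG$ are functors. A vector field $v$ on $G_1$ is *invariant* if
$$Ts(v(g))=0_{s(g)}\quad\text{and}\quad v(gh)=v(g)*0_h\tag{3}$$
for all $g\in G_1$ and all $(g,h)\in G_2$, respectively. Let $\mathcal X(G_1)^G$ be the set of invariant fields.

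**Theorem.** *Let $\mathcal C$ be a cartesian tangent category with scalar $R$-multiplication, and let $G$ satisfy (D1) and (D2).*

*(a) The set $\mathcal X(G_1)^G$ is closed under the bracket. It is a $\mathcal C(G_0,R)$-module, where $f$ acts by $v\mapsto(f\circ t)v$.*

*(b) The projection $A\to G_0$ is a bundle of $R$-modules, and $v\mapsto v\circ e$ is an isomorphism of $\mathcal C(G_0,R)$-modules $\mathcal X(G_1)^G\to\Gamma(A)$.*

*(c) With the bracket transported along this isomorphism and the anchor $\rho(x,u)=Tt(u)$, the bundle $A$ is an abstract Lie algebroid.*

This contains the theorem of [AB25]. Differentiability [AB25, Definition 3.5] requires, among other things, that $T^n$ preserve $G_1\times_{G_0}G_k$ for all $n$ and $k$. Condition (D1) is the case $n=1$, $k=1,2$.

Differentiability also requires that $VG_1=TG_1\times_{TG_0}G_0$ and $G_0\times_{G_1}VG_1$ exist. The latter consists of the triples $(x,u,y)$ with $\pi(u)=e(x)$ and $Ts(u)=0_y$. Taking base points gives $y=s(e(x))=x$, so it is our $A$, and (D2) holds.

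Finally, $G$ acts on $VG_1$ by $(u,h)\mapsto u*0_h$. So (3) says that $v$ factors through an equivariant map $G_1\to VG_1$, which is [AB25, Definition 6.1]. The module structures and the anchor are also those of [AB25].

## 3. Two lemmas on vector fields

Let $\varphi\colon X\to Y$ be a morphism. Vector fields $v$ on $X$ and $v'$ on $Y$ are *$\varphi$-related*, written $v\sim_\varphi v'$, if $T\varphi\circ v=v'\circ\varphi$.

**Lemma 1.** *In any tangent category, if $v\sim_\varphi v'$ and $w\sim_\varphi w'$, then $[v,w]\sim_\varphi[v',w']$.*

*Proof.* We have $T^2\varphi\circ Tw\circ v=Tw'\circ T\varphi\circ v=Tw'\circ v'\circ\varphi$, and likewise with $v$ and $w$ exchanged. Apply $T^2\varphi$ to (2). Since $+$, $\tau$ and $\ell$ are natural, we get
$$Tw'\circ v'\circ\varphi=\tau\circ Tv'\circ w'\circ\varphi+\ell\big(w'\circ\varphi,\ T\varphi\circ[v,w]\big).$$
Equation (2) for $v',w'$, precomposed with $\varphi$, is the same equation with $[v',w']\circ\varphi$ in the last slot. The claim follows because $\ell(w'\circ\varphi,-)$ is injective. ∎

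Suppose that $T$ preserves a pullback $Y\times_XY'$. Let $v$ on $Y$ and $v'$ on $Y'$ be related to the same field on $X$. Then $(v\times v')(y,y')=(v(y),v'(y'))$ defines a vector field on the pullback. It is the only field related to $v$ and $v'$ by the two projections. So for two such pairs, Lemma 1 gives
$$[v\times v',\,w\times w']=[v,w]\times[v',w'].\tag{4}$$

**Lemma 2.** *For vector fields $v,w$ on $X$ and $f\colon X\to R$, we have $[v,fw]=f[v,w]+(v\cdot f)w$.*

*Proof.* Put $f\odot\xi=T\kappa(0_f,\xi)$, which is additive in $\xi$. By (S3) it equals $\tau(f\,\tau\xi)$. Since $Tv$, $T0$ and, by (S1), $\lambda$ are linear, it follows that
$$f\odot(\tau\circ Tv\circ w)=\tau\circ Tv\circ(fw),\qquad f\odot\ell(w,z)=\ell(fw,fz).$$
Split the pair $(Tf\circ v,\,Tw\circ v)$ into a sum, and then use (S2) and (2):
$$\begin{aligned}
T(fw)\circ v&=T\kappa(0_f,\,Tw\circ v)+T\kappa(Tf\circ v,\,0_w)\\
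&=f\odot(Tw\circ v)+\ell\big(fw,(v\cdot f)w\big)\\
&=\tau\circ Tv\circ(fw)+\ell\big(fw,\ f[v,w]+(v\cdot f)w\big).
\end{aligned}$$
This is the equation that defines $[v,fw]$. ∎

## 4. Proof of the theorem

**(a)** The two conditions (3) say exactly that
$$v\sim_s0\qquad\text{and}\qquad v\times0\sim_m v .$$
The field $v\times0$ on $G_2$ is defined by the first condition and (D1). If $v$ and $w$ are invariant, Lemma 1 and (4) give
$$[v,w]\sim_s[0,0]=0,\qquad [v,w]\times0=[v\times0,\,w\times0]\sim_m[v,w].$$
So $[v,w]$ is invariant.

The invariant fields form a module because $Ts$ and $u\mapsto u*0_h=Tm(u,0_h)$ are fibrewise linear, and $f(t(gh))=f(t(g))$.

**(b)** The fibre $A_x$ is the kernel of the linear map $Ts\colon T_{e(x)}G_1\to T_xG_0$. So $A$ is a bundle of $R$-modules. Its sections are the maps $a\colon G_0\to TG_1$ with $\pi\circ a=e$ and $Ts\circ a=0$. Hence $v\mapsto v\circ e$ sends invariant fields to sections. It is linear because $t\circ e=\mathrm{id}$.

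For a section $a$, define
$$\vec a(g)=a(t(g))*0_g .$$
The product is defined because $Ts(a(t(g)))=0_{t(g)}=Tt(0_g)$. The category axioms of $TG$ give
$$\pi(\vec a(g))=e(t(g))\,g=g,\qquad Ts(\vec a(g))=Ts(0_g)=0_{s(g)},$$
$$\vec a(gh)=a(t(g))*0_g*0_h=\vec a(g)*0_h .$$
So $\vec a$ is an invariant vector field. Since $0_{e(x)}=Te(0_x)$ is a unit of $TG$, we have $\vec a\circ e=a$. Conversely, if $v$ is invariant and $a=v\circ e$, then
$$v(g)=v\big(e(t(g))\,g\big)=a(t(g))*0_g=\vec a(g).$$
Thus $a\mapsto\vec a$ is inverse to $v\mapsto v\circ e$.

**(c)** By (a) and (b), $[a,b]=[\vec a,\vec b]\circ e$ is a Lie bracket on $\Gamma(A)$. The anchor is fibrewise linear because $Tt$ is.

The target of a product is the target of its first factor. So $Tt(\vec a(g))=Tt(a(t(g)))$, that is,
$$\vec a\sim_t\rho a.$$
By Lemma 1, $Tt\circ[\vec a,\vec b]=[\rho a,\rho b]\circ t$. Precomposing with $e$ gives $\rho[a,b]=[\rho a,\rho b]$.

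The same relation gives $\vec a\cdot(f\circ t)=\eta\circ Tf\circ Tt\circ\vec a=(\rho a\cdot f)\circ t$. By (b), the invariant field of $fb$ is $(f\circ t)\vec b$. By Lemma 2,
$$[\vec a,(f\circ t)\vec b]=(f\circ t)[\vec a,\vec b]+\big((\rho a\cdot f)\circ t\big)\vec b .$$
Precomposing with $e$ gives $[a,fb]=f[a,b]+(\rho a\cdot f)b$. ∎

**Remark 1.** The map $a\mapsto\vec a$ is the isomorphism of [AB25, Theorem 7.4], and it is natural in $G$. Let $F\colon G\to H$ be a functor between internal categories satisfying (D1) and (D2). If sections $a,b$ satisfy $TF_1\circ a=b\circ F_0$, then $\vec a\sim_{F_1}\vec b$, because $TF$ preserves $*$.

**Remark 2.** Part (a) also proves [AB25, Theorem 6.6], on invariant fields on a right $G$-bundle $r\colon E\to G_0$. Replace $s$ by $r$ and $m$ by the action. One needs only that $T$ preserve $E\times_{G_0}G_1$.

## Appendix. The bracket of vector fields is a Lie bracket

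Here $\mathcal C$ is any tangent category. We use Lemma 1 and (4), whose proofs rely only on the definition (2).

The *complete lift* and the *vertical lift* of a vector field $v$ on $X$ are the vector fields on $TX$ given by
$$v^c=\tau\circ Tv,\qquad v^\uparrow(u)=\ell(u,v(x))\quad(u\in T_xX).$$
Both are additive in $v$. For $v^c$, this follows from $T(v+w)=Tv\oplus Tw$ and (T2).

Now regard a vector field $w$ as a morphism $X\to TX$. Then (2) is itself a statement about related fields. For a vector field $z$,
$$v\sim_w v^c+z^\uparrow\iff z=[v,w].\tag{5}$$
Sums of related fields are related, so $[v,w]$ is additive in $v$.

**Antisymmetry.** Let $u,z\in T_xX$ and $\xi\in T_uTX$, and put $u'=T\pi(\xi)$. In the tangent space of $TX\times_XTX$ at $(u,0_x)$ we have
$$(\xi,T0(u'))+(0_u,\lambda z)=(\xi,\ T0(u')+\lambda z).$$
Applying $T(+)$ gives $\xi+\ell(u,z)=\xi\oplus\tau\ell(u',z)$. Hence
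$$\tau\big(\xi+\ell(u,z)\big)=\tau\xi+\ell(u',z).$$
So $\tau$ turns (2) into $\tau\circ Tw\circ v=Tv\circ w+\ell(v,[v,w])$. This says that $[w,v]=-[v,w]$. In particular, the bracket is biadditive.

**Lemma 3.** *We have $[v^c,w^c]=[v,w]^c$, $\ [v^\uparrow,w^\uparrow]=0$, and $[v^c,w^\uparrow]=[v,w]^\uparrow$.*

*Proof.* Put $z=[v,w]$.

*First identity.* For $\xi\colon X\to T^2X$, let $\xi^\#=T\tau\circ\tau_T\circ T\xi\colon TX\to T^3X$. This operation obeys the following rules:

- $(\xi+\zeta)^\#=\xi^\#+\zeta^\#$, by (T2) at $TX$ and the additivity of $T\tau$;
- $(Tw\circ v)^\#=T(w^c)\circ v^c$ for any two fields, by naturality of $\tau$;
- $(\tau\circ\xi)^\#=\tau_T\circ\xi^\#$ and $(\lambda\circ z)^\#=\lambda_T\circ z^c$, by the first two identities of (T4).

Since $0^c=0$ and $\ell(w,z)=\tau\circ(T0\circ w+\lambda\circ z)$, these rules give $\ell(w,z)^\#=\ell(w^c,z^c)$. So $\#$ turns (2) into
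$$T(w^c)\circ v^c=\tau_T\circ T(v^c)\circ w^c+\ell(w^c,z^c),$$
which says that $[v^c,w^c]=z^c$.

*Second identity.* We have $v^c\sim_\pi v$ and $v^\uparrow\sim_\pi0$. Let $u,u'\in T_xX$. By (T2) and the additivity of $Tv$,
$$v^c(u+u')=v^c(u)\oplus v^c(u').$$
By (1) and the identity $0_{u+u'}=0_u\oplus0_{u'}$, which is naturality of $0$,
$$v^\uparrow(u+u')=v^\uparrow(u)\oplus0_{u'}=0_u\oplus v^\uparrow(u').$$
In terms of the morphism $+\colon TX\times_XTX\to TX$, these equations say
$$v^c\times v^c\sim_+v^c,\qquad v^\uparrow\times0\sim_+v^\uparrow,\qquad 0\times v^\uparrow\sim_+v^\uparrow .$$
By (4) and Lemma 1,
$$0=[v^\uparrow\times0,\ 0\times w^\uparrow]\sim_+[v^\uparrow,w^\uparrow].$$
Evaluating at $(u,0_x)$ gives $[v^\uparrow,w^\uparrow]=0$.

*Third identity.* Put $B=[v^c,w^\uparrow]$. In the same way,
$$0\times B=[v^c\times v^c,\ 0\times w^\uparrow]\sim_+B,$$
so $B(u)=0_u\oplus B(0_x)$. By (1), it remains to show that $B\circ0=\lambda z$, where $0\colon X\to TX$ is the zero section.

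We have $w^\uparrow\circ0=\lambda\circ w$ and $v^c\circ0=T0\circ v$. Therefore
$$\begin{aligned}
T(w^\uparrow)\circ v^c\circ0&=T\lambda\circ Tw\circ v,\\
\tau_T\circ T(v^c)\circ w^\uparrow\circ0&=\tau_T\circ T\tau\circ\lambda_T\circ Tv\circ w=T\lambda\circ\tau\circ Tv\circ w .
\end{aligned}$$
The second line uses naturality of $\lambda$, and then the second identity of (T4) together with $\tau\circ\tau=\mathrm{id}$. Subtract the two lines and use (2) on each side:
$$\ell(\lambda w,\,B\circ0)=T\lambda(0_w\oplus\lambda z)=0_{\lambda w}\oplus\lambda_T(\lambda z)=\ell(\lambda w,\lambda z).$$
The middle step uses the third identity of (T4), and that $T\lambda$ preserves $\oplus$ because $\lambda$ preserves $+$. Hence $B\circ0=\lambda z$. ∎

**The Jacobi identity.** Let $v,w,y$ be vector fields on $X$. By (5),
$$v\sim_y v^c+[v,y]^\uparrow,\qquad w\sim_y w^c+[w,y]^\uparrow .$$
Apply Lemma 1, and expand the bracket of the right-hand sides by Lemma 3:
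$$[v,w]\sim_y[v,w]^c+\big([v,[w,y]]-[w,[v,y]]\big)^\uparrow .$$
By (5) again, $[[v,w],y]=[v,[w,y]]-[w,[v,y]]$. ∎
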